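# Optimal memory bounds for Nash equilibria in reachability, safety and shortest-path games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Main proved that every Nash equilibrium of an $n$-player reachability, safety or shortest-path game can be matched by one using at most $n^2$, $n^2+2n$ or $n^2+2n$ memory states per player, respectively, on any arena. We determine the optimal bounds in the same model. They are $2n-1$ for safety, $(n-1)(n+4)/2$ for shortest paths ($n\ge3$), and $\max\{n,\lfloor n^2/4\rfloor\}$ for reachability. On arenas of bounded degree, linear memory suffices for any mixture of these objectives and parity objectives. On general infinite arenas, two-player parity games can require infinite memory, which answers a question raised by Main.

## 1. Introduction

We consider turn-based games on possibly infinite graphs, with pure strategies. A Nash equilibrium (NE) *matches* another if it starts from the same vertex and gives no player a larger cost. It has *memory $b$* if each of its strategies is given by a Mealy machine with at most $b$ states that reads the visited vertices.

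For a class of games, let $\mu(n)$ be the least $b$ such that every NE of every $n$-player game in the class is matched by an NE with memory $b$. We write $\mu_{\rm reach}$, $\mu_{\rm safe}$ and $\mu_{\rm sp}$ for reachability, safety and shortest-path games. As in [1], all players of a shortest-path game share one weight function.

### Previous results

The best upper bounds I know of are those of Main [1]:
$$\mu_{\rm reach}(n)\le n^2,\qquad \mu_{\rm safe}(n)\le n^2+2n,\qquad \mu_{\rm sp}(n)\le n^2+2n.$$
His reachability theorem gives the following finer bound.

**Theorem A** ([1, §5.4]). *If an NE of an $n$-player reachability game has $s$ winners, then there is an NE from the same vertex, with the same winners, that has memory $\max\{1,n-s\}\cdot\max\{1,s\}$.*

Main also shows that finite memory suffices for Büchi and co-Büchi games, though with no bound depending only on $n$. He leaves parity games open [1, §8].

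Two recent papers treat related questions. Alluwaym, Main and Schewe [2] construct memoryless *randomised* equilibria when no cost profile has to be matched, and refer to [1] for the present problem. Feinstein and Kupferman [3] study memory in rational synthesis on finite graphs.

### New results

**Theorem 1.**

- **(a)** $\mu_{\rm safe}(n)=2n-1$ for all $n\ge1$.
- **(b)** $\mu_{\rm sp}(n)=(n-1)(n+4)/2$ for all $n\ge3$.
- **(c)** $\mu_{\rm reach}(n)=\max\{n,\lfloor n^2/4\rfloor\}$ for all $n\ge1$.

*The upper bounds hold on arbitrary arenas, and the lower bounds are attained on finite arenas.*

In (a) and (b), both the upper and the lower bound are new. In (c), the upper bound follows from Theorem A, and we show that Theorem A is optimal for every $1\le s\le n$. For two-player shortest-path games, the proofs give only $2\le\mu_{\rm sp}(2)\le3$.

The quadratic terms arise because a machine that reads vertices cannot see who made the last move. To make this precise, call a game *mixed* if each player has a reachability, safety, parity or shortest-path objective, where each player may now have their own weight function.

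**Theorem 2.** *Every NE of an $n$-player mixed game is matched by*

- **(a)** *an NE given by edge-reading machines with at most $2n$ states;*
- **(b)** *an NE with memory $2\Delta^2n+1$ in the vertex-reading model, provided all in-degrees and out-degrees are at most $\Delta$.*

Main notes in [1] that reading edges gives smaller bounds. As I recall, his thesis [4] has linear edge-reading bounds for reachability, shortest-path and Büchi games, and I claim no novelty for those cases of (a).

The degree assumption in (b) cannot be dropped.

**Theorem 3.** *In the vertex-reading model:*

- **(a)** *Some two-player parity game on a countable arena with finite degrees has an NE that no finite-memory NE matches.*
- **(b)** *If the players have different weight functions, no constant bounds the memory needed in finite two-player shortest-path games.*

The upper bounds use the classical idea of punishing a deviator. They also use several ideas from [1]: cutting a play at first visits to targets, remembering the last mover, and ignoring harmless deviations. Further borrowings are credited where they occur.

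## 2. Preliminaries

An *arena* is a directed graph $(V,E)$ in which every vertex has a successor and an owner in $\{1,\dots,n\}$. *Plays* are infinite paths and *histories* are finite paths. For a play $\pi=\pi_0\pi_1\dots$, write $\pi_{\ge t}=\pi_t\pi_{t+1}\dots$. A *sink* is a vertex whose only outgoing edge is a loop. In our examples, player 1 owns all sinks.

Each player $i$ minimises a function $\mathrm{cost}_i$ of one of four types.

- **Shortest path.** Given $T_i\subseteq V$ and $w_i:E\to\mathbb N$, the cost is the weight accumulated up to the first visit to $T_i$, or $\infty$ if there is no visit.
- **Reachability.** This is the case $w_i=0$.
- **Safety.** The cost is $1$ if $T_i$ is visited and $0$ otherwise.
- **Parity.** Given a priority function $V\to\mathbb N$ with finite range, the cost is $0$ if the largest priority seen infinitely often is even, and $1$ otherwise. Büchi and co-Büchi objectives are special cases.

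For the last three types, a player *wins* if their cost is $0$.

A strategy chooses a successor after each history that ends in one of the player's vertices. A profile $\sigma$ is an *NE* from $v_0$ if, for each $i$, every play from $v_0$ consistent with the other players' strategies $\sigma_{-i}$ costs $i$ at least as much as the outcome of $\sigma$.

A *vertex-reading machine* has a finite state set $M$, an initial state, an update function $M\times V\to M$ and a move function $\mathrm{nxt}$. At a history $hv$ it plays $\mathrm{nxt}(m,v)$, where $m$ is the state after reading $h$. We say that $m$ *answers* $v$ with $\mathrm{nxt}(m,v)$. This is the model of [1].

An *edge-reading machine* has an update function $M\times E\to M$ instead. At a history ending in $v$ it plays $\mathrm{nxt}(m,v)$, where $m$ is the state after reading all edges of the history. Machines read vertices unless stated otherwise, and unspecified moves and updates are arbitrary.

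Player $i$ is *live* at position $t$ of $\pi$ if $i$ is a parity player or none of $\pi_0,\dots,\pi_t$ lies in $T_i$. If $i$ is not live, this prefix determines $i$'s cost. If $i$ is live, then $\mathrm{cost}_i(\pi)$ is $\mathrm{cost}_i(\pi_{\ge t})$ plus a finite constant depending only on the prefix.

We use memoryless determinacy [5, 6]: in a two-player zero-sum reachability, safety or parity game on any arena, each side has one memoryless strategy that wins from every vertex from which that side can win. The next lemma repackages results of [1, §§3–4].

**Lemma 4.** *Let $\pi$ be the outcome of an NE $\sigma$ of a mixed game. For each $i$, the coalition of the other players has a memoryless strategy $\tau_i$ with the following property. If $i$ is live at position $t$ of $\pi$, then every play from $\pi_t$ consistent with $\tau_i$ costs $i$ at least $\mathrm{cost}_i(\pi_{\ge t})$.*

*Proof.* Since $\sigma$ is an NE, the continuation of $\sigma_{-i}$ after $\pi_0\dots\pi_t$ guarantees this cost from $\pi_t$. For safety and parity, memoryless determinacy finishes the proof.

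For shortest paths, let $D=\{0,\dots,\mathrm{cost}_i(\pi)\}$ if $\mathrm{cost}_i(\pi)$ is finite, and $D=\{0,\infty\}$ otherwise. Let $\varphi(v)$ be the largest element of $D$ that the coalition can guarantee from $v$ as a lower bound on $i$'s cost. Then $\varphi=0$ on $T_i$, and $\varphi(\pi_t)\ge\mathrm{cost}_i(\pi_{\ge t})$ whenever $i$ is live at $t$.

For $v\notin T_i$, fix a coalition strategy that guarantees $\varphi(v)$. If it allows $(v,v')$ as the first edge, its continuation from $v'$ shows that
$$\varphi(v)\le w_i(v,v')+\varphi(v').$$
If $i$ owns $v$, every edge is allowed. Otherwise, let $\tau_i(v)$ be the first move of this strategy. Summing the inequalities up to the first visit to $T_i$ shows that $\tau_i$ guarantees $\varphi(v)$ from every $v$. ∎

A *punishing state* $P_i$ is a memory state that is never left and in which the machine follows $\tau_i$.

## 3. Safety games: proof of Theorem 1(a)

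### Upper bound

The machines of [1] remember both a player and a segment of the play. We show that the segment is unnecessary: it suffices to test each player's move against a single set that depends only on that player.

Let $\pi=v_0v_1\dots$ be an NE outcome, and take the strategies $\tau_i$ of Lemma 4. As in [1, §6.2], let $r$ be the least index such that $(v_r,v_a)\in E$ for some $a\le r$, and put
$$\rho=v_0\dots v_{a-1}(v_a\dots v_r)^\omega.$$
If there is no such index, put $r=\infty$ and $\rho=\pi$.

By minimality, the vertices $v_t$ with $t\le r$ are distinct. So each vertex $v$ of $\rho$ has a unique successor $s(v)$ along $\rho$. Every winner of $\pi$ also wins $\rho$.

For each loser $i$ of $\rho$, let $\ell_i\le r$ be the first position in $T_i$, and let $D_i=\{v_0,\dots,v_{\ell_i}\}$. For $t<\ell_i$ we have two facts:

1. There is no edge from $v_t$ to $v_{t'}$ with $t'\le t$, by minimality of $r$.
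2. The strategy $\tau_i$ forces a visit to $T_i$ from $v_t$, by Lemma 4.

**The machine of player $p$** has an initial state $N$ and, for each loser $i\ne p$, a watching state $W_i$ and a punishing state $P_i$. This gives at most $2n-1$ states. In state $N$ or $W_i$, it reads a vertex $v$ as follows.

- If the state is $W_i$ and $v\notin D_i$, it enters $P_i$ and plays $\tau_i(v)$ if $p$ owns $v$.
- Otherwise, it plays $s(v)$ if $p$ owns $v$. It enters $W_k$ if $v=v_t$ is owned by a loser $k\ne p$ with $t<\ell_k$, and it enters $N$ if not.

A move from $v$ to $s(v)$ never triggers a punishment, so the outcome is $\rho$.

Winners cannot improve. Fix a loser $i$ and a play from $v_0$ consistent with the other players' machines. While the play stays in $D_i\setminus\{v_{\ell_i}\}$, no punishment is triggered and the other players follow $s$. By fact 1, the index of the current vertex strictly increases during this time.

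Hence either the play reaches $v_{\ell_i}\in T_i$, or player $i$ moves from some $v_t$ with $t<\ell_i$ to a vertex outside $D_i$. In the second case, every other machine is in $W_i$ after reading $v_t$. The play from $v_t$ is then consistent with $\tau_i$, and it visits $T_i$ by fact 2. So $i$ loses in both cases, and the profile is an NE.

### Lower bound

The case $n=1$ is trivial. Let $n\ge2$ and $J=\{2,\dots,n\}$. In the following arena $i$ ranges over $J$, and we put $a_{n+1}=c$ and $d_{n+1}=f$.

| Vertex | Owner | Successors |
|---|---|---|
| $a_i$ and $y_i$ | $i$ | $b_i,\ c$ |
| $b_i$ | $1$ | $e_i,\ z_i$ |
| $e_i$ | $i$ | $g_i,\ y_i$ |
| $g_i$ | $1$ | $a_{i+1}$ |
| $c$ | $1$ | $d_2,\ z_2,\dots,z_n$ |
| $d_i$ | $i$ | $d_{i+1},\ o$ |

The vertices $z_i$, $o$ and $f$ are sinks, and the initial vertex is $a_2$. The sets to avoid are
$$T_1=\{o\}\cup\{y_i,z_i:i\in J\},\qquad T_i=\{g_i,z_i,f\}\quad(i\in J).$$
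Player 1 wins the play
$$\rho=(a_2b_2e_2g_2)\cdots(a_nb_ne_ng_n)\,c\,d_2\cdots d_n\,f^\omega.$$

This play is an NE outcome. If $i$ deviates at $a_i$ or $e_i$, then player 1 next moves at $b_i$ or $c$ and goes to $z_i$. A deviation at $d_i$ comes after $i$ has already lost.

Let $\sigma$ be any NE in which player 1 wins. The only cycle avoiding $T_1$ is the loop at $f$. So the outcome passes through every $d_i$ and ends in $f$, and all players in $J$ lose. It must visit $g_i$ before $d_i$, since otherwise $i$ would win by moving to $o$. Hence the outcome is $\rho$. Fix a machine for $\sigma_1$.

**Claim.** Let $h$ be a history from $a_2$ that is consistent with $\sigma_{-i}$, avoids $T_i$, and ends in $a_i$ or $y_i$. Then the state after $h$ answers $c$ with $z_i$.

Indeed, otherwise $i$ wins by moving to $c$. A sink $z_k$ with $k\ne i$ is safe for $i$. After $d_2$, either another player moves to $o$ or $i$ does so at $d_i$. This proves the claim.

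Now consider the following states.

- Let $N$ be the state after the prefix of $\rho$ ending in $g_n$. It answers $c$ with $d_2$.
- Let $W_i$ be the state after the prefix of $\rho$ ending in $a_i$. It answers $b_i$ with $e_i$ and, by the claim, $c$ with $z_i$.
- Let $i$ follow $\rho$ up to $e_i$ and then always play $e_i\to y_i\to b_i$. This is not profitable, so player 1 eventually moves from $b_i$ to $z_i$. Let $P_i$ be the state after the visit to $y_i$ just before that move. It answers $b_i$ with $z_i$ and, by the claim, $c$ with $z_i$.

Any two of these $2n-1$ states differ in their answer at $c$ or at some $b_i$. ∎

## 4. Shortest-path games: proof of Theorem 1(b)

### Upper bound

Let $n\ge2$, let $w$ be the common weight function, and let $\pi$ be an NE outcome from $v_0$. Take the strategies $\tau_i$ of Lemma 4. We may assume that some player is live at position $0$, since otherwise all costs are $0$.

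**Phases.** Let $L_1\supsetneq\dots\supsetneq L_r$ be the nonempty sets of live players that occur along $\pi$. *Phase $j$* is the interval of positions whose live set is $L_j$, and $U_j$ is the set of vertices at those positions. Only phase $r$ can be infinite.

If phase $j$ is finite, let $g_j$ be the vertex at the first position after it. The set $U_j$ avoids $T_i$ for all $i\in L_j$. Also $g_j\notin U_j$, and $g_j\in U_{j+1}$ if $j<r$.

For a finite phase, let $d_j(v)$ be the least weight of a path from $v$ to $g_j$ inside $U_j\cup\{g_j\}$. For $v\in U_j$, choose a path of this weight with fewest edges, and let $s_j(v)$ be its second vertex. Iterating $s_j$ from $v$ reaches $g_j$ with weight $d_j(v)$. For an infinite phase, put $d_j=\infty$ and let $s_j(v)$ be any successor of $v$ in $U_j$.

**Remaining costs.** For $i\in L_1$, let $j_i$ be the last phase in which $i$ is live. For $j\le j_i$ and $v\in U_j$, put
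$$R_i(j,v)=d_j(v)+\sum_{l=j+1}^{j_i}d_l(g_{l-1}).$$
If phase $j_i$ is finite, also put $R_i(j_i+1,g_{j_i})=0$.

If position $t$ lies in phase $j\le j_i$, then $R_i(j,\pi_t)\le\mathrm{cost}_i(\pi_{\ge t})$. By Lemma 4,
$$\tau_i\text{ guarantees a cost of at least }R_i(j,v)\text{ from every }v\in U_j.\tag{1}$$

In phase $j$, call a step from $v\in U_j$ to $v'$ *regular* if $v'\in U_j$ or $v'=g_j$. The new phase $j'$ is $j$ in the first case and $j+1$ in the second. For a regular step with $j\le j_i$,
$$R_i(j,v)\le w(v,v')+R_i(j',v'),\tag{2}$$
with equality if $v'=s_j(v)$.

**The machine of player $p$** watches only the other live players. Let $A_j=L_j\setminus\{p\}$ if this set is nonempty, and $A_j=\{p\}$ otherwise. The states are the pairs $(j,i)$ with $i\in A_j$, and the punishing states $P_i$ with $i\ne p$. The initial state is any pair $(1,i)$. In state $(j,i)$, the machine reads $v$ as follows.

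- If $v\in U_j$, let $j'=j$. If $v=g_j$ and $j<r$, let $j'=j+1$. In both cases it plays $s_{j'}(v)$ if $p$ owns $v$, and it enters a state $(j',i')$. Here $i'$ is the owner of $v$ if that player lies in $A_{j'}$, and any element of $A_{j'}$ otherwise.
- In all other cases, if $i\ne p$, it enters $P_i$ and plays $\tau_i(v)$ if $p$ owns $v$.

Since $|A_1|\le n-1$ and $|A_j|\le|L_j|\le n-j+1$, the number of states is at most
$$(n-1)+\sum_{j=2}^{n}(n-j+1)+(n-1)=\frac{(n-1)(n+4)}2.$$

The outcome follows $s_1,\dots,s_r$ in turn. It costs each $i\in L_1$ exactly $R_i(1,v_0)\le\mathrm{cost}_i(\pi)$, and it costs the other players $0$.

**No deviation is profitable.** Fix $i\in L_1$ and a play from $v_0$ consistent with the other players' machines. While all steps are regular, these machines hold the current phase and make regular moves.

Suppose first that no irregular step occurs in a phase $j\le j_i$. Then either $T_i$ is never reached, or it is first reached at the end of phase $j_i$. By (2), the cost is at least $R_i(1,v_0)$.

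Otherwise, the first irregular step leaves some $v\in U_j$ with $j\le j_i$, and $i$ owns $v$. Since $i\in L_j$, every other machine is in state $(j,i)$ after reading $v$. So the play from $v$ is consistent with $\tau_i$. Apply (2) up to $v$ and (1) from $v$ onwards. The cost is again at least $R_i(1,v_0)$, so the profile is an NE.

### Lower bound

We force player 1 to use as many states as the machine above. The main difficulty is that the other players also have memory, so the arena must prevent them from punishing a deviator on player 1's behalf.

Let $n\ge3$, $J=\{2,\dots,n\}$, $K=3n$ and $B=4n$. There is a vertex $c_{ik}=c_{ki}$ for each pair of distinct $i,k\in J$. Nonzero weights are shown in brackets.

| Vertex | Owner | Successors |
|---|---|---|
| $u_i$ $(2\le i<n)$ | $i$ | $u_{i+1},\ x_i$ |
| $u_n$ | $n$ | $a_2\,[B],\ x_n$ |
| $x_i$ $(i\in J)$ | $1$ | $y_i,\ f_i$ |
| $a_i$ and $y_i$ $(i\in J)$ | $i$ | $b_i$; $\ c_{ik}\,[2]$ for all $k\in J\setminus\{i\}$; $\ b_n\,[1]$ if $i<n$ |
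| $c_{ik}$ | $1$ | $z_i,\ z_k$ |
| $b_i$ $(2\le i<n)$ | $1$ | $e_i,\ \bot$ |
| $e_i$ $(2\le i<n)$ | $i$ | $a_{i+1},\ z_i\,[K]$ |
| $b_n$ | $1$ | $g_j\,[3]$ for all $1\le j<n$; $\ d\,[1]$; $\ \bot$ |
| $g_j$ $(1\le j<n)$ | $n$ | $a_{j+1},\ z_n\,[K]$ |
| $d$ | $n-1$ | $z_n,\ d'$ |
| $d'$ | $1$ | $z_n\,[K]$ |

The vertices $f_i$, $z_i$ $(i\in J)$ and $\bot$ are sinks. The initial vertex is $u_2$. The targets are
$$\begin{aligned}
T_1&=\{g_1,f_2,\dots,f_n\},\\
T_i&=\{g_i,f_i,z_i,d\}\qquad(2\le i\le n-2),\\
T_{n-1}&=\{g_{n-1},f_{n-1},z_{n-1},d'\},\\
T_n&=\{f_n,z_n\}.
\end{aligned}$$

For $1\le j<n$, *round $j$* is the path
$$(a_mb_me_m)\cdots(a_{n-1}b_{n-1}e_{n-1})\,a_nb_ng_j,\qquad m=\max\{2,j\}.$$
*Round $n$* is $a_nb_nd\,z_n^\omega$. Let $\rho$ be $u_2\dots u_n$ followed by rounds $1,\dots,n$. Its costs are
$$C_j=B+3j\quad(j<n),\qquad C_n=B+3n-2.$$
Note that $K+3<C_i<B+K$ for every $i$.

**Step 1: $\rho$ is an NE outcome.** All players follow $\rho$. After a first deviation by $i\in J$, player 1 moves from $x_i$ to $y_i$, from every $b_k$ to $\bot$, and from $c_{ik}$ to $z_k$.

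Consider a deviation by a live player $i\in J$. If it occurs at $u_i$ or $a_i$, then $T_i$ is never reached. If it occurs at $e_i$, or at some $g_j$ when $i=n$, it costs at least $B+K$. The owner of $d$ is no longer live when $\rho$ reaches $d$.

Player 1 has no move before $a_2$. From there, the only reachable vertex of $T_1$ is $g_1$, so player 1 cannot pay less than $B+3$.

**Step 2: every NE with costs at most $(C_i)$ has outcome $\rho$.** Suppose the outcome visits some $x_i$. Player 1 can then obtain cost $0$, but only by moving to $f_i$, so the outcome ends in $f_i$. This gives infinite cost to the players in $J\setminus\{i\}$, a nonempty set because $n\ge3$. Hence the outcome begins with $u_2\dots u_na_2$.

Suppose it agrees with $\rho$ up to the first vertex of round $j<n$. The weight so far is $B+3(j-1)$, and players $j$, $n-1$ and $n$ are live.

The outcome must now reach $b_n$. Otherwise it enters $\bot$ or some $z_k$ without meeting another target, and one of the players $n-1$ and $n$ has infinite cost. From $b_n$, three continuations are excluded:

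- $\bot$ gives player $n$ infinite cost;
- $d\,z_n$ gives player $n-1$ infinite cost;
- $d\,d'z_n$ costs player $n$ at least $B+K$.

So the next vertex is some $g_k$, reached with weight at least $B+3j=C_j$. Equality holds only if the outcome followed round $j$ up to $b_n$. If $k\ne j$, then player $j$ is still live and every path from $g_k$ to $T_j$ has positive weight, so $j$ pays more than $C_j$. Hence $k=j$, equality holds, and the outcome follows round $j$. It continues to $a_{j+1}$, because the edge to $z_n$ costs player $n$ too much.

Finally, round $n$ starts with weight $C_n-1$. The only way to reach $T_n$ from $a_n$ with weight at most $1$ is $a_nb_nd\,z_n$.

**Step 3: counting states.** Let $\sigma$ be an NE with outcome $\rho$, and fix a machine for $\sigma_1$. For $i\in J$ and $1\le j\le i$, let $H_{i,j}$ be the prefix of $\rho$ ending at $a_i$ in round $j$. Its weight is $B+3(j-1)$. Also let
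$$H_{i,0}=u_2\dots u_i\,x_i\,y_i,$$
which has weight $0$.

Each $H_{i,j}$ is consistent with $\sigma_{-i}$. For $j=0$, this holds because a move from $x_i$ to $f_i$ would give $i$ a deviation of cost $0$. Moreover,
$$w(H_{i,j})+2<C_i\qquad\text{whenever }(i,j)\ne(n,n).\tag{3}$$

Let $m_{i,j}$ be the state after $H_{i,j}$, for $i\in J$ and $0\le j\le i$. We show that these states are pairwise distinct.

*(i) Different first indices, neither pair equal to $(n,n)$.* After $H_{i,j}$, player $i$ can move to $c_{ik}$. By (3), $m_{i,j}$ must answer $c_{ik}$ with $z_k$. Symmetrically, $m_{k,l}$ answers $c_{ik}$ with $z_i$. So $m_{i,j}\ne m_{k,l}$.

*(ii) $m_{i,j}\ne m_{n,n}$ for $i<n$.* The state $m_{n,n}$ answers $b_n$ with $d$. Suppose $m_{i,j}$ does too. After $H_{i,j}$, player $i$ moves directly to $b_n$ and reaches $d$ with additional weight $2$. If $i\le n-2$, then $d\in T_i$. If $i=n-1$, then $i$ moves on to $d'\in T_i$ at no cost. By (3), this deviation is profitable, a contradiction.

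*(iii) $m_{i,j}\ne m_{i,l}$ for $1\le j<l\le i$.* Rounds $j$ and $l$ contain the same path from $a_i$ to $b_n$, but player 1 then makes different moves.

*(iv) $m_{i,0}\ne m_{i,j}$ for $j\ge1$.* The state $m_{i,j}$ does not answer $b_i$ with $\bot$, since it follows $\rho$. We show that $m_{i,0}$ does. Let $i$ move to $b_i$ after $H_{i,0}$.

- If $i<n$ and the answer is $e_i$, then $i$ reaches $z_i$ at total cost $K$.
- If $i=n$ and the answer is some $g_k$, then $n$ reaches $z_n$ at total cost $K+3$.
- If $i=n$ and the answer is $d$, then every continuation reaches $z_n$ at total cost at most $K+1$.

Each of these costs is below $C_i$, so the answer must be $\bot$.

The machine therefore has at least $\sum_{i=2}^n(i+1)=(n-1)(n+4)/2$ states. ∎

## 5. Reachability games: proof of Theorem 1(c)

The maximum of the bound in Theorem A over $0\le s\le n$ is $\max\{n,\lfloor n^2/4\rfloor\}$, and it is attained at some $s\ge1$. We show that the bound of Theorem A is needed for every $1\le s\le n$, even if the matching NE may have additional winners.

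Player $i>s$ owns one vertex $a_i$, and player 1 owns all other vertices. Put $a_{n+1}=b$. The edges are
$$a_i\to a_{i+1},\quad a_i\to c,\quad c\to z_i\qquad(s<i\le n),$$
$$b\to g_j\quad(1\le j\le s),\qquad g_j\to a_{s+1}\quad(1\le j<s).$$
The vertex $g_s$ and all $z_i$ are sinks. If $s=n$, omit $c$. The initial vertex is $a_{s+1}$. The targets are $T_j=\{g_j\}$ for $j\le s$ and $T_i=\{z_k:k\ne i\}$ for $i>s$.

Let each $i>s$ always move to $a_{i+1}$. Let player 1 visit $g_1,\dots,g_s$ in order, and reply to a move $a_i\to c$ with $z_i$. This is an NE with winners $1,\dots,s$.

Take any matching NE and a machine for player 1's strategy. The outcome visits every $g_j$ and ends in $g_s$. It therefore avoids $c$, and all players $i>s$ lose.

If $s=n$, the machine gives $n$ different answers at $b$, so it has at least $n$ states.

If $s<n$, choose for each $j\le s$ an occurrence of $a_{s+1}\dots a_n\,b\,g_j$ in the outcome. Let $m_{i,j}$ be the state after reading $a_i$ in that occurrence. This state answers $c$ with $z_i$, since otherwise $i$ would win by moving to $c$. So the state determines $i$. It then also determines $j$, because after reading $a_{i+1}\dots a_n$ the machine answers $b$ with $g_j$. Hence there are at least $s(n-s)$ states. ∎

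## 6. Mixed games: proof of Theorem 2

**Lemma 5.** *For every play $\pi$ of an $n$-player mixed game, there are a play $\rho$ from $\pi_0$ and labels $\lambda_0,\lambda_1,\dots$ from a set $\Lambda$ of size at most $n+1$ such that:*

1. *the pair $(\lambda_t,\rho_t)$ determines the pair $(\lambda_{t+1},\rho_{t+1})$;*
2. *$\mathrm{cost}_i(\rho)\le\mathrm{cost}_i(\pi)$ for all $i$;*
3. *if $i$ is live at position $t$ of $\rho$, then $i$ is live at some position $t'$ of $\pi$ with $\pi_{t'}=\rho_t$ and $\mathrm{cost}_i(\rho_{\ge t})\le\mathrm{cost}_i(\pi_{\ge t'})$.*

*Proof.* Let $q$ be the number of parity players, and number them $1,\dots,q$. Cut $\pi$ at the positions where the live set shrinks. This gives at most $n-q$ finite pieces and an infinite tail $\theta$, with consecutive parts sharing an endpoint.

Delete cycles from each finite piece until it is a simple path. Give each piece its own label, placed on all its positions but the last.

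Next we replace $\theta$ by a play $\theta'$ that has the same first vertex, uses only vertices of $\theta$, has the same parity winners, and satisfies property 1 with at most $q+1$ new labels.

If $q=0$, choose for each vertex of $\theta$ a successor occurring in $\theta$, and follow these choices with a single label.

Now let $q\ge1$. For $i\le q$, let $\alpha_i$ be the largest $i$-priority seen infinitely often in $\theta$. Choose $N$ such that, for each $i\le q$, no vertex of $\theta_{\ge N}$ has $i$-priority above $\alpha_i$. To preserve the parity winners, it suffices that $\theta'$ eventually uses only vertices of $\theta_{\ge N}$ and, for each $i\le q$, sees $i$-priority $\alpha_i$ infinitely often. We follow the case distinction used for Büchi games in [1, §7.2].

*Case 1: some vertex occurs infinitely often in $\theta$.* Then $\theta_{\ge N}$ contains a nonempty closed walk that includes, for each $i\le q$, a vertex $f_i$ of $i$-priority $\alpha_i$. Let $S$ be its vertex set.

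The play $\theta'$ first follows a simple path through vertices of $\theta$ until it meets $S$, with label $1$. At $v\in S$ with label $i$, it takes the first edge of a fixed shortest nonempty path in $S$ from $v$ to $f_i$. On arrival at $f_i$, the label advances cyclically in $\{1,\dots,q\}$. This uses $q$ labels.

*Case 2: every vertex occurs finitely often in $\theta$.* Choose positions $0=N_0<N_1<\cdots$ such that

- no vertex at a position $\le N_l$ occurs at a position $\ge N_{l+1}$, and
- for each $i\le q$, infinitely many of the vertices $\theta_{N_l}$ have $i$-priority $\alpha_i$.

Delete cycles from each block $\theta_{N_l}\dots\theta_{N_{l+1}}$ until it is simple, and label all its positions but the last by $l\bmod2$. Blocks whose indices differ by at least two are vertex-disjoint. So no labelled vertex repeats, and property 1 holds with $2\le q+1$ labels.

Let $\rho$ consist of the shortened pieces followed by $\theta'$. It satisfies property 1 with at most $(n-q)+(q+1)=n+1$ labels.

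It remains to check properties 2 and 3. If $i$ is live throughout $\pi$, then all suffixes of $\pi$ and $\rho$ have the same cost for $i$. Both properties follow, since every vertex of $\rho$ occurs in $\pi$. If $i$ is not live at position $0$, there is nothing to prove.

Otherwise, $T_i$ is first visited at the end of the same piece in both plays. Up to that point, the edges of $\rho$ form a subsequence of those of $\pi$. Weights are nonnegative, so property 2 holds. For property 3, take $t'$ to be the position of $\pi$ from which the edge $(\rho_t,\rho_{t+1})$ was inherited. ∎

*Proof of Theorem 2(a).* Apply Lemmas 4 and 5 to the given NE outcome $\pi$. The edge-reading machine of player $p$ has the states in $\Lambda$ and the punishing states $P_i$ for $i\ne p$. This gives at most $2n$ states. The initial state is $\lambda_0$.

In state $\lambda_t$ at vertex $\rho_t$, the machine prescribes the move to $\rho_{t+1}$. On reading that edge it enters $\lambda_{t+1}$. On reading another edge out of $\rho_t$, it enters $P_i$ if $\rho_t$ is owned by $i\ne p$. This is well defined by property 1. The outcome is $\rho$, which by property 2 increases no cost.

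Suppose $i$ first deviates at position $t$. If $i$ is not live there, their cost is unchanged. Otherwise the play from $\rho_t$ is consistent with $\tau_i$. By Lemma 4 and property 3, it costs $i$ at least $\mathrm{cost}_i(\rho_{\ge t})$. So the profile is an NE. ∎

*Proof of Theorem 2(b).* Each vertex shares a successor with at most $\Delta(\Delta-1)$ other vertices. Greedy colouring along a well-order gives a colouring $\kappa$ with at most $\Delta^2$ colours in which distinct vertices with a common successor have different colours. An edge $(v,v')$ is then determined by $\kappa(v)$ and $v'$.

A vertex-reading machine can now simulate the machine from (a). It stores that machine's state and the colour of the last vertex. On reading the next vertex, it recovers the edge, performs the update and plays the prescribed move. With one extra initial state, it has at most $2\Delta^2n+1$ states. ∎

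## 7. Two obstructions: proof of Theorem 3

**(a)** We chain together ever larger copies of the finite gadget of [1, §7.1]. For $k\ge1$, block $k$ has vertices $a_{k,l}$ owned by player 1 and $b_{k,l}$ owned by player 2, for $1\le l\le k$. Player 1 also owns vertices $g_k$ and a sink $\bot$. The edges are
$$a_{k,l}\to b_{k,l},\qquad a_{k,l}\to\bot,\qquad b_{k,l}\to a_{k,l'}\quad(l'\le\min\{l+1,k\}),$$
$$b_{k,k}\to g_k,\qquad g_k\to a_{k+1,1}.$$
The initial vertex is $a_{1,1}$, and the sink $\bot$ is taken as a separate copy for each block, so that all degrees are finite.

Let $G=\{g_k:k\ge1\}$. Player 1 wants to visit $G$ infinitely often. Player 2 wants to visit $G$ and the sinks only finitely often. These are a Büchi and a co-Büchi objective.

Let both players always move forward, except that player 1 moves to $\bot$ after any backward move. This is an NE in which player 1 wins.

Suppose some NE in which player 1 wins has a machine for $\sigma_1$ with fewer than $k$ states. Its outcome crosses block $k$, and player 2 loses. The first visits to $a_{k,1},\dots,a_{k,k}$ occur in this order, and for $l\ge2$ the first visit to $a_{k,l}$ comes from $b_{k,l-1}$.

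Let $h_l$ be the prefix of the outcome strictly before the first visit to $a_{k,l}$. For some $l<l'$, the states after $h_l$ and $h_{l'}$ coincide. Write $h_{l'}=h_l\gamma$. The path $\gamma$ lies in block $k$, starts at $a_{k,l}$ and ends at $b_{k,l'-1}$.

Player 2 can move from $b_{k,l'-1}$ to $a_{k,l}$, and the machine returns to the same state after each copy of $\gamma$. So $h_l\gamma^\omega$ is a play consistent with $\sigma_1$. Player 2 wins it, a contradiction.

**(b)** Fix $k\ge1$. Player 2 owns $b_0,\dots,b_{k-1}$, and $b_l$ has an edge to every $a_{l'}$ with $l<l'\le k$. Player 1 owns $a_1,\dots,a_k$, and $a_l$ has edges to $b_l$ and $\bot$. The vertices $b_k$ and $\bot$ are sinks, the initial vertex is $b_0$, and $T_1=T_2=\{b_k\}$.

Player 2 pays $1$ for each edge $(a_l,b_l)$. Player 1 pays $1$ for each *jump*, meaning an edge $(b_l,a_{l'})$ with $l'>l+1$. All other weights are $0$.

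The play $b_0a_1b_1\dots a_kb_k^\omega$ has costs $(0,k)$. It is an NE outcome, since player 1 can reply to any jump by moving to $\bot$. It is also the only play from $b_0$ that costs player 1 nothing, so every matching NE has this outcome.

Suppose that, in a matching NE, player 1's states after $b_l$ and after $b_{l'}$ coincide for some $0\le l<l'<k$. Then player 2 can jump from $b_l$ to $a_{l'+1}$ and continue along the outcome, paying $k-(l'-l)<k$. So player 1 needs at least $k$ states. ∎
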